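\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Resampling-based multi-resolution false discovery rate control\\ with nearly optimal power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resampling allows a multiple testing procedure to adapt to the dependence in the data. This paper develops such procedures for the False Discovery Rate (FDR), with finite-sample guarantees. They take the same input as maxT and need only the assumption that underlies resampling-based False Discovery eXceedance (FDX) control. That assumption leaves the dependence among the true hypotheses unrestricted. The guarantee is ``multi-resolution'': it bounds the expectation of the largest false discovery proportion over the reported threshold and all stricter ones. Our main result is that one polynomial-time procedure is uniformly most powerful for this criterion up to a universal constant. For every null distribution with identical marginals, and on every data set, it makes all discoveries of any step-up or step-down procedure that is valid at one tenth of the level and rejects at most half of the hypotheses. The competitor may be tailored to the null distribution. No procedure achieves this with a factor below $1+1/e$. The factor must grow logarithmically with the number of hypotheses if either the assumption or the multi-resolution requirement is dropped. The proofs rest on an ordering of the resamples, which also covers arbitrary increasing losses and gives a valid sequential FDX method that needs no search over subsets.
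\\ \\
\emph{keywords:} False discovery exceedance; False discovery rate; MaxT; Optimality; Permutation; Simultaneous inference
\end{abstract}

\section{Introduction}

The \emph{False Discovery Proportion} (FDP) is the fraction of the rejected hypotheses that are true. Its mean is the \emph{False Discovery Rate} (FDR) of \citet{bh}, the most widely used error criterion in large-scale testing. \emph{False Discovery eXceedance} (FDX) control asks instead that the FDP exceed a given $\gamma$ with probability at most $\alpha$. The case $\gamma=0$ is \emph{Familywise Error Rate} (FWER) control.

For the last two criteria it is known how to exploit dependence by resampling. The maxT method \citep{wy} does so for the FWER. The method of \citet{korn} and \citet{rw} does so for FDX. It is valid in finite samples when the statistics of the true hypotheses are independent of those of the false ones \citep{dr}. Under the same kind of assumption, \citet{hemerik} obtained \emph{multi-resolution} FDX control: with probability $1-\alpha$, the FDP is at most $\gamma$ at the reported threshold and at every stricter one.

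\subsection{Open challenges}

The corresponding problem for the FDR goes back to \citet{yb}. Assuming independence between true and false hypotheses, they estimated the FDR of each threshold by resampling. A good estimate at fixed thresholds does not, however, give control at a threshold chosen from the data. The resampling methods of \citet{troendle} and \citet{rsw} have asymptotic justifications. \citet{gss} prove finite-sample control for a method based on the smallest remaining p-value, which stays close to FWER control when a small fraction of the hypotheses is rejected. Conditional calibration \citep{fl} is exact, but needs a tractable conditional model for each hypothesis.

The Benjamini--Hochberg (BH) procedure does not adapt to dependence. It can also exceed its level for correlated two-sided Gaussian tests \citep{dobriban,lei}. Under arbitrary Gaussian dependence, \citet{wei} bounds its FDR by a quantity of order $\alpha\log(1/\alpha)$, using the linking theorem of \citet{su}. Table \ref{tab} summarizes the resampling literature.

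Two further questions arise. First, how much power can be gained from a given dependence structure? One would like a single method that competes with every procedure designed for that structure. Second, the sequential methods of \citet{rw} and \citet{hemerik} maximize over exponentially many subsets of the rejected hypotheses. The shortcuts they propose have no finite-sample guarantee.

\begin{table}[h]
\centering
\caption{Resampling-based methods that adapt to dependence.}\label{tab}
\begin{tabular}{p{4.3cm}p{5.4cm}p{3.6cm}}
\hline
Criterion & Method & Guarantee\\ \hline
FWER & \citet{wy} & Finite-sample\\[3pt]
FDX & \citet{korn,rw} & Finite-sample\\[3pt]
Multi-resolution FDX & \citet{hemerik} & Finite-sample\\[3pt]
FDR & \citet{troendle,rsw} & Asymptotic\\[3pt]
FDR & \citet{gss} & Finite-sample, close to FWER control\\[3pt]
Multi-resolution FDR & This paper & Finite-sample, optimal up to a constant\\ \hline
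\end{tabular}
\end{table}

\subsection{Contributions of this paper}

We control the expectation of the largest FDP over all thresholds that are at least as strict as the reported one. We call this \emph{multi-resolution FDR control}. It implies FDR control for the reported set, and for any list of top-ranked hypotheses that the user picks from this set after seeing the data.

Our main result is Theorem \ref{thm:ump}. It states that one sequential procedure, run at level $\alpha$, makes on every data set all discoveries of any competitor that is valid at level $\alpha/10$. The competitors form a class that contains all step-up and step-down procedures, and the comparison applies whenever they reject at most half of the hypotheses. It holds for every null distribution with identical marginals and for any number $m$ of hypotheses. Some constant is unavoidable: it cannot be below $1+1/e$ (Theorem \ref{thm:lower}). For the ordinary FDR, or without the assumption on true and false hypotheses, it must be of order at least $\log m$ (Proposition \ref{prop:log}). Multi-resolution control is thus more than an additional guarantee. It is what makes a nearly most powerful procedure possible.

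Validity is proved for every increasing loss function of the largest FDP (Theorems \ref{thm:single} and \ref{thm:seq}). For an indicator loss, the first of these theorems reduces to the single-step result of \citet{hemerik}, now with ties allowed. For the FDR it gives a method that contains the rejections of single-step maxT and, under weak dependence, comes arbitrarily close to BH. The second theorem shows that rejected hypotheses may simply be deleted from the resampling distribution, at an explicit price in the level.

Several ingredients are borrowed. Conditioning on the statistics of the false hypotheses is as in \citet{korn}, \citet{rw} and \citet{dr}. Dividing resampled counts by observed counts goes back to \citet{sam}, and taking the supremum of this ratio is due to \citet{hemerik}. Discarding rejected hypotheses is the idea of the streamlined algorithm of \citet[Algorithm 2.2]{rw}. Our comparison of resamples in pairs is in the spirit of the jackknife+ analysis of \citet{jack}. To our knowledge, the ordering in Lemma \ref{lem:order}, the averaging argument behind Theorem \ref{thm:seq} and the optimality results are new.

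Section \ref{sec:setting} introduces the setting. Sections \ref{sec:single} and \ref{sec:seq} define the single-step and sequential methods. Section \ref{sec:opt} contains the optimality theory and Section \ref{sec:disc} the Discussion. All proofs are in the Appendix.

\section{Setting and notation}\label{sec:setting}

We observe test statistics $T=(T_1,\dots,T_m)$ for $m$ hypotheses, with large values counting as evidence. Let $\N$ and $\F$ be the index sets of the true and the false hypotheses. For a vector $x$ and an index set $I$, write $x_I=(x_i)_{i\in I}$. We also have resampled vectors $Y_1,\dots,Y_d\in\mathbb R^m$, which we call \emph{rows}. The entries of row $g$ are $Y_{g1},\dots,Y_{gm}$.

\subsection{Invariance assumption}

\begin{assumption}\label{ass}
Given $T_\F$ and the unordered list of the vectors $Y_{1,\N},\dots,Y_{d,\N}$, with repetitions retained, $T_\N$ is a uniform draw from this list.
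\end{assumption}

Nothing is assumed about the dependence among the true hypotheses, or about the resampled statistics of the false ones. There are two main examples.

\begin{example}[Permutations]
Let $T=T(X)$ and $Y_g=T(gX)$, where $g$ runs through a finite group of transformations of the data $X$. Suppose that, given $T_\F$, the law of the array $(T_\N(gX))_g$ is unchanged when $X$ is replaced by $g'X$ for any $g'$ in the group. This is the conditional invariance assumption of \citet{hemerik}. The replacement leaves the unordered list unchanged and turns $T_\N(X)$ into $T_\N(g'X)$. Averaging over $g'$ gives Assumption \ref{ass}.
\end{example}

\begin{example}[Known null distribution]\label{ex:known}
Let $Q$ be a distribution on $\mathbb R^m$. Suppose that $T_\N$ is distributed as the $\N$-coordinates of a draw from $Q$, and is independent of $T_\F$. If $Q$ is uniform on a finite list, we use that list as the rows. For general $Q$, we use $T$ together with $d-1$ independent draws from $Q$.
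\end{example}

\subsection{Rejection sets and FDP}

For a threshold $t$, let
\[
\R(t)=\{i:T_i\ge t\},\qquad R(t)=|\R(t)|,\qquad V(t)=|\R(t)\cap\N|,\qquad R_g(t)=|\{i:Y_{gi}\ge t\}|.
\]
Every procedure in this paper outputs a threshold $q\le\infty$ and rejects $\R(q)$. Its error is measured by
\[
L(q)=\sup_{t\ge q}\frac{V(t)}{R(t)\vee r},
\]
with $L(\infty)=0$. Here $r\ge1$ is a fixed \emph{resolution}. Unless stated otherwise $r=1$, so that $L(q)$ is the largest FDP over the thresholds $t\ge q$. The \emph{multi-resolution FDR} is $\E L(q)$.

A larger $r$ is useful when the signals are many but weak. One then reports rejections only if $R(q)\ge r$, and $L(q)$ bounds the FDP of every set $\R(t)$, $t\ge q$, with at least $r$ elements.

A \emph{loss} is a nondecreasing function $\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$. We bound $\E\varphi(L(q))$. The choice $\varphi(x)=x$ gives multi-resolution FDR control, and $\varphi(x)=\one\{x>\gamma\}$ gives multi-resolution FDX control.

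\section{Single-step procedure}\label{sec:single}

Row $g$ provides the following estimate of $L(t)$:
\[
Z_g(t)=\sup_{u\ge t}\frac{R_g(u)}{R(u)\vee r}.
\]
\citet{hemerik} bounds a quantile of these values. For the FDR it is tempting to bound their mean instead, but this is invalid (Remark \ref{rem:plugin}). The reason is that the observed counts $R(u)$ include false discoveries, so an unlucky data set makes the other rows look too harmless. The correction is the nondecreasing function
\[
\ell_\gamma(z)=
\begin{cases}
\dfrac{z}{1-\gamma+z}, & 0\le z\le\gamma,\\[6pt]
1,& z>\gamma,
\end{cases}
\]
where $\gamma\in[0,1)$ is chosen in advance. Note that $z\le\ell_\gamma(z)\le\gamma$ for $z\le\gamma$.

Call a threshold $t$ \emph{acceptable} if
\begin{equation}\label{eq:single}
\frac1d\sum_{g=1}^d\varphi\big(\ell_\gamma(Z_g(t))\big)\le\alpha .
\end{equation}
Let $q$ be the smallest acceptable value among $T_1,\dots,T_m$, and let $q=\infty$ if there is none. After sorting, $q$ can be computed in $O(dm)$ operations.

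\begin{theorem}\label{thm:single}
Under Assumption \ref{ass}, for every loss $\varphi$ and every $\gamma\in[0,1)$,
\[
\E\,\varphi(L(q))\le\alpha .
\]
\end{theorem}

\begin{remark}
For $\varphi(x)=\one\{x>\gamma\}$ the correction disappears, because $\ell_\gamma(z)>\gamma$ exactly when $z>\gamma$. Up to the convention on strict inequalities, this is the single-step method of \citet{hemerik}. For $\varphi(x)=x$ the method controls the multi-resolution FDR. It then also rejects everything that single-step maxT rejects, since $Z_g(t)=0$ whenever $\max_iY_{gi}<t$. For $\gamma=0$ it equals single-step maxT.
\end{remark}

\begin{remark}\label{rem:plugin}
We have $\ell_{1/2}(z)\le\min(1,2z)$. A threshold is therefore acceptable for $\varphi(x)=x$ and $\gamma=1/2$ as soon as the mean of $\min\{1,Z_g(t)\}$ is at most $\alpha/2$. It follows that the uncorrected method, which bounds this mean by $\alpha$, has multi-resolution FDR at most $2\alpha$. The proof of Theorem \ref{thm:lower} shows that it can have multi-resolution FDR arbitrarily close to $(1+1/e)\alpha$.
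\end{remark}

The next result shows that validity under arbitrary dependence among the true hypotheses costs almost nothing when the dependence is in fact weak. We use the statistics $T_i=-p_i$, where the $p_i$ are p-values, and transform the rows in the same way.

\begin{proposition}\label{prop:bh}
Let $\varphi(x)=x$, $\gamma\in(\alpha,1)$ and $\beta=\alpha(1-\gamma)/(1-\alpha)$. Suppose that, as $m\to\infty$,
\[
\sup_{0\le s\le1}\Big|\frac{R(-s)}m-F(s)\Big|\to0
\quad\text{and}\quad
\frac1d\sum_{g=1}^d\sup_{0\le s\le1}\Big|\frac{R_g(-s)}m-s\Big|\to0
\]
in probability. Suppose that $F$ is continuous and positive on $(0,1]$, and that $s/F(s)$ is strictly increasing and equals $\beta$ at some $s_\beta\in(0,1)$. If $r=\lceil\delta m\rceil$ with $0<\delta<F(s_\beta)$, then $R(q)/m\to F(s_\beta)$ in probability.
\end{proposition}

The limit is the asymptotic rejection fraction of BH at level $\beta$ \citep{gw}. As $\gamma\downarrow\alpha$ we have $\beta\to\alpha$. For $\alpha=0.05$ and $\gamma=0.1$, we have $\beta\approx0.047$.

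\section{Sequential method}\label{sec:seq}

The single-step method resamples all hypotheses, including those that are clearly false. To improve on this, we delete the rejected hypotheses from every row:
\[
Z_g^*(t)=\sup_{u\ge t}\frac{|\{i\notin\R(t):Y_{gi}\ge u\}|}{R(u)\vee r}.
\]
This also deletes the false discoveries. Existing exact methods guard against that by putting back the worst possible subset of $\R(t)$. We instead require that each rejected hypothesis have a small marginal p-value
\[
P_i=\frac1d\,|\{g:Y_{gi}\ge T_i\}| .
\]
Any given true hypothesis is then rarely deleted, and this turns out to be enough.

Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing and let $a,b>0$. Call $t$ \emph{sequentially acceptable} if
\begin{equation}\label{eq:seq}
\frac1d\sum_{g=1}^d\psi(Z_g^*(t))\le a
\qquad\text{and}\qquad
P_i\le b\ \text{ for all } i\in\R(t).
\end{equation}
Let $q^*$ be the smallest sequentially acceptable value among $T_1,\dots,T_m$, or $\infty$ if there is none. Stricter thresholds need not be sequentially acceptable themselves. After sorting, $q^*$ can be computed in $O(dm^2)$ operations.

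\begin{theorem}\label{thm:seq}
Let $\varphi$ be a loss, $\gamma\in[0,1)$ and $\varepsilon\in(0,1]$. Suppose that
\begin{equation}\label{eq:psi}
\psi\big((1-\eta)z\big)\ge(1-\eta/\varepsilon)\,\varphi(\ell_\gamma(z))
\qquad\text{for all } z\ge0,\ \eta\in[0,1].
\end{equation}
Then, under Assumption \ref{ass},
\[
\E\,\varphi(L(q^*))\le\big(\sqrt a+\sqrt{b/\varepsilon}\big)^2 .
\]
\end{theorem}

\begin{corollary}\label{cor:seq}
Under Assumption \ref{ass}, the following hold.
\begin{enumerate}
\item[(i)] If $\psi(z)=\min(1,2z)$, then $\E L(q^*)\le(\sqrt a+\sqrt b)^2$.
\item[(ii)] If $\psi(z)=\one\{z>(1-\varepsilon)\gamma\}$ with $0<\varepsilon<1$, then $\mathbb P\{L(q^*)>\gamma\}\le(\sqrt a+\sqrt{b/\varepsilon})^2$.
\end{enumerate}
\end{corollary}

In sparse problems the rejected hypotheses typically have p-values far below $\alpha$. One can then take $b$ and $\varepsilon$ small, and (ii) gives multi-resolution FDX control at nearly the nominal $a$ and $\gamma$, with no maximization over subsets.

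By the \emph{sequential FDR method at level $\alpha$} we mean the method in (i) with
\[
a=0.3\,\alpha,\qquad b=0.2\,\alpha,\qquad r=1 .
\]
Since $(\sqrt{0.3}+\sqrt{0.2})^2<0.99$, its multi-resolution FDR is at most $\alpha$.

\section{Optimality}\label{sec:opt}

We now work in the model of Example \ref{ex:known}, with $r=1$. The distribution $Q$ is uniform on the rows $Y_1,\dots,Y_d$ and has identical marginals, as is the case when all statistics are put on a common p-value scale. Its dependence structure is arbitrary.

A procedure $\delta$ maps each $x\in\mathbb R^m$ to a rejection set of the form $\{i:x_i\ge q\}$. It may depend on $Q$ in any way. It is \emph{valid at level $\alpha$} if its multi-resolution FDR is at most $\alpha$ for every $\N$ and every distribution of $T_\F$.

We call $\delta$ \emph{self-contained} if
\[
\delta(x')\supseteq\delta(x)\qquad\text{whenever } x'_i=x_i \text{ for all } i\in\delta(x).
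\]
In words, its discoveries do not rely on the statistics of the hypotheses that it retains. Every step-up or step-down procedure with monotone critical values is self-contained, however these values are derived from $Q$. Procedures that estimate the proportion of true hypotheses from the large p-values generally are not.

\subsection{A nearly most powerful procedure}

\begin{theorem}\label{thm:ump}
Let $\delta$ be any self-contained procedure that is valid at level $\alpha/10$. Then, for every $x\in\mathbb R^m$ with $|\delta(x)|\le m/2$, the sequential FDR method at level $\alpha$ rejects all hypotheses in $\delta(x)$.
\end{theorem}

The comparison is made separately for each data set. The sequential method therefore also matches an oracle that first sees the data and then selects the best of all these competitors. Such an oracle is not itself valid at level $\alpha/10$.

\begin{remark}
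Finiteness of the support of $Q$ is not essential. For general $Q$ with identical marginals, use Monte Carlo rows as in Example \ref{ex:known}. The method is then valid for every $d$. If $\delta$ is valid at a level strictly below $\alpha/10$, the inequalities in the proof hold strictly for expectations under $Q$. By the law of large numbers, the conclusion then holds for each $x$ with probability tending to one as $d\to\infty$.
\end{remark}

\subsection{Limits on any procedure}

Say that a procedure is \emph{$C$-competitive at level $\alpha$} if it has two properties. It is valid at level $C\alpha$. Moreover, on every $x$ it rejects $\delta(x)$ for every self-contained $\delta$ that is valid at level $\alpha$ and has $|\delta(x)|\le m/2$. We do not ask that it be self-contained or efficiently computable. By Corollary \ref{cor:seq} and Theorem \ref{thm:ump}, a $10$-competitive procedure always exists.

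\begin{theorem}\label{thm:lower}
For every $C<1+1/e$ there are $\alpha$, $m$ and an exchangeable $Q$ for which no $C$-competitive procedure exists.
\end{theorem}

In particular, there is in general no uniformly most powerful valid procedure. The next result shows that a bounded factor depends on both features of our formulation.

\begin{proposition}\label{prop:log}
Let $K\ge1$ be an integer, $m\ge2\cdot4^K$, and let $\alpha<\min(1,2/K)$ be a positive rational number. There is an exchangeable $Q$ with the following properties.
\begin{enumerate}
\item[(i)] If validity is defined through the ordinary FDR, then a $C$-competitive procedure must have $C\ge K/2$.
\item[(ii)] If validity is defined through the multi-resolution FDR, but $T_\F$ may depend arbitrarily on the draw from $Q$, then a $C$-competitive procedure must have $C\ge K/8$.
\end{enumerate}
In each case the modified notion of validity is also imposed on the competitors.
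\end{proposition}

\section{Discussion}\label{sec:disc}

The assumption that supports resampling-based FDX control also supports FDR control, and indeed control of any increasing loss of the largest FDP. For the multi-resolution FDR, the resampling distribution contains essentially all that a self-contained procedure can use. Whatever such a procedure achieves for a particular dependence structure, one explicit method achieves too, up to a constant factor in the level.

The factor $10$ is a worst-case bound. When the dependence is weak, the single-step method with $\gamma$ slightly above $\alpha$ loses almost nothing relative to BH. The two methods can be combined by running them at levels $\alpha_1$ and $\alpha_2$ and taking the smaller threshold. Since $L(q\wedge q^*)\le L(q)+L(q^*)$, with a common $r$, the combination is valid at level $\alpha_1+\alpha_2$.

Our results have clear limits. We have not determined the best universal constant, which lies between $1+1/e$ and $10$. The optimality theorem concerns a known null distribution, self-contained competitors and rejection sets of size at most $m/2$, whereas the validity theorems cover general permutation tests. We have not removed the assumption on true and false hypotheses. Proposition \ref{prop:log} shows that it cannot simply be dropped, but weaker assumptions may suffice. Finally, the paper is theoretical, and we have not compared the methods by simulation.

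\appendix

\section{Proofs of results}

\subsection{Ordering the rows}\label{app:order}

In the proofs of Theorems \ref{thm:single} and \ref{thm:seq} we condition on $T_\F$ and the unordered list in Assumption \ref{ass}. Enumerate this list as $y_1,\dots,y_d\in\mathbb R^{\N}$. We say that \emph{row $h$ is the truth} if $T_\N=y_h$. It suffices to bound the average loss over the $d$ possible truths.

Let $u_1>\dots>u_n$ be the distinct values among the entries of $T_\F$ and of $y_1,\dots,y_d$. For $s=1,\dots,n$, put
\[
S(s)=|\{i\in\F:T_i\ge u_s\}|,\qquad V_h(s)=|\{i\in\N:y_{hi}\ge u_s\}|,\qquad D_h(s)=\big(S(s)+V_h(s)\big)\vee r .
\]
Set $V_h(0)=0$. Given stopping indices $\tau_1,\dots,\tau_d\in\{0,\dots,n\}$, define
\[
L_h=\max_{1\le s\le\tau_h}\frac{V_h(s)}{D_h(s)},
\]
with $L_h=0$ if $\tau_h=0$. If row $h$ is the truth and $\tau_h\ge1$, then $L_h=L(u_{\tau_h})$.

The following lemma is deterministic. It orders the rows so that each row, when it is the truth, sees an upper bound on the errors of all later rows.

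\begin{lemma}\label{lem:order}
For any $\tau_1,\dots,\tau_d$ and $\gamma\in[0,1)$, the rows can be relabelled so that the following holds. For each $h$ with $\tau_h\ge1$ there is an index $s_h\ge1$ such that, for all $g\le h$,
\[
s_h\le\tau_g\qquad\text{and}\qquad L_h\le\ell_\gamma\Big(\frac{V_h(s_h)}{D_g(s_h)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\sigma_h$ be the first $s\le\tau_h$ with $V_h(s)>\gamma D_h(s)$, and let $\sigma_h=\tau_h$ if there is no such $s$. Label the rows in order of decreasing $\sigma_h$. Break ties in order of increasing $V_h(\sigma_h)$.

Suppose $\tau_h\ge1$, so that $\sigma_h\ge1$. Choose $s_h$ to maximize $V_h(s)/D_h(s)$ over $1\le s\le\sigma_h$, and call the maximum $x$. If $x\le\gamma$, then $\sigma_h=\tau_h$ and hence $L_h=x$.

Fix $g\le h$ and write $s=s_h$. Then $s\le\sigma_h\le\sigma_g\le\tau_g$, which is the first claim. Put $z=V_h(s)/D_g(s)$.

\emph{Case 1: $V_g(s)\le V_h(s)$.} Then $D_g(s)\le D_h(s)$, so $z\ge x$. If $x>\gamma$, then $\ell_\gamma(z)=1\ge L_h$. If $x\le\gamma$, then $\ell_\gamma(z)\ge\ell_\gamma(x)\ge x=L_h$.

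\emph{Case 2: $V_g(s)>V_h(s)$.} We cannot have $s=\sigma_g$. Indeed, that would give $s=\sigma_h=\sigma_g$, contrary to the rule for ties. So $s<\sigma_g$, which implies $V_g(s)\le\gamma D_g(s)$ and $z<\gamma$. Since $v\mapsto v\vee r$ is $1$-Lipschitz,
\[
D_h(s)\ge D_g(s)-V_g(s)+V_h(s)\ge(1-\gamma+z)\,D_g(s).
\]
Therefore $x\le z/(1-\gamma+z)=\ell_\gamma(z)\le\gamma$. It follows that $L_h=x\le\ell_\gamma(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}

\begin{proof}
For each row $g$, let $\tau_g$ be the largest $\tau\in\{1,\dots,n\}$ such that
\begin{equation}\label{eq:or1}
\frac1d\sum_{h=1}^d\varphi\Big(\ell_\gamma\Big(\max_{s\le\tau}\frac{V_h(s)}{D_g(s)}\Big)\Big)\le\alpha ,
\end{equation}
and let $\tau_g=0$ if there is none. These indices depend only on the conditioning variables.

Suppose row $g$ is the truth and $q<\infty$. Then $q=u_\tau$ for some $\tau$. Dropping the false hypotheses from the resampled counts can only decrease the left side of \eqref{eq:single}. Hence \eqref{eq:or1} holds for this $\tau$, so $\tau\le\tau_g$ and $L(q)\le L_g$. If $q=\infty$, this inequality is trivial. It remains to show that $d^{-1}\sum_h\varphi(L_h)\le\alpha$.

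This is clear if all $\tau_h$ are zero. Otherwise relabel the rows by Lemma \ref{lem:order}. Then $\tau_1\ge1$, and for every $h$,
\[
L_h\le\ell_\gamma\Big(\max_{s\le\tau_1}\frac{V_h(s)}{D_1(s)}\Big).
\]
Apply $\varphi$, average over $h$, and use \eqref{eq:or1} with $g=1$ and $\tau=\tau_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bh}}

\begin{proof}
The function $\zeta(s)=s/(F(s)\vee\delta)=\min\{s/F(s),\,s/\delta\}$ is continuous and strictly increasing on $(0,1]$, and $\zeta(s_\beta)=\beta$. The denominators $(R(u)\vee r)/m$ are at least $\delta$. The assumed uniform convergence therefore gives, for each fixed $s$,
\[
\frac1d\sum_{g=1}^d|Z_g(-s)-\zeta(s)|\to0\quad\text{in probability}.
\]
Since $\beta<\alpha<\gamma$, the bounded function $\ell_\gamma$ is continuous and strictly increasing near $\beta$. Moreover $\ell_\gamma(\beta)=\alpha$.

Take $s<s_\beta<s'$ close to $s_\beta$. With probability tending to one, $-s$ is acceptable and $-s'$ is not. The left side of \eqref{eq:single} is nonincreasing in $t$, so on this event $R(-s)\le R(q)\le R(-s')$. Divide by $m$, let $m\to\infty$, and then let $s$ and $s'$ tend to $s_\beta$.
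\end{proof}

\subsection{Proof of Theorem \ref{thm:seq}}

\begin{proof}
\emph{Overview of the proof.} The first row in the order of Lemma \ref{lem:order} no longer suffices, because its own false discoveries may hide the errors of the other rows. We therefore use the first $k$ rows. Each true hypothesis is deleted by few rows, so on average these $k$ rows hide little. Their own losses are bounded by one each. Balancing the two contributions gives the result.

\medskip
\emph{Step 1: Reduction to the true hypotheses.} For $i\in\N$ let $P_{gi}=d^{-1}|\{h:y_{hi}\ge y_{gi}\}|$. Let $A_h(s)=\{i\in\N:y_{hi}\ge u_s\}$, so that $|A_h(s)|=V_h(s)$. For each $g$, let $\tau_g$ be the largest $\tau\in\{1,\dots,n\}$ such that
\begin{equation}\label{eq:or2}
\frac1d\sum_{h=1}^d\psi\Big(\max_{s\le\tau}\frac{|A_h(s)\setminus A_g(\tau)|}{D_g(s)}\Big)\le a
\qquad\text{and}\qquad
P_{gi}\le b\ \text{ for all } i\in A_g(\tau),
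\end{equation}
and let $\tau_g=0$ if there is none.

If row $g$ is the truth and $q^*=u_\tau$, then $A_g(\tau)=\R(q^*)\cap\N$ and $P_i=P_{gi}$ for $i\in\N$. So \eqref{eq:seq} implies \eqref{eq:or2}, and $L(q^*)\le L_g$. We must bound
\[
\Lambda=\frac1d\sum_{h=1}^d\varphi(L_h).
\]

\emph{Step 2: Each hypothesis is rarely deleted.} Let $I_g=A_g(\tau_g)$, with $I_g=\emptyset$ if $\tau_g=0$. Fix $i\in\N$. We claim that at most $bd$ rows $g$ have $P_{gi}\le b$. If there is any such row, take one for which $y_{gi}$ is smallest. All such rows are counted in its value of $dP_{gi}$, which is at most $bd$. By \eqref{eq:or2}, it follows that
\begin{equation}\label{eq:rare}
|\{g:i\in I_g\}|\le bd\qquad\text{for every } i\in\N .
\end{equation}

\emph{Step 3: Averaging over the first $k$ rows.} Put $p=b/\varepsilon$. We may assume $\sqrt a+\sqrt p<1$, since otherwise the theorem is trivial. Let
\[
\mu=\sqrt p\,(\sqrt p+\sqrt a)\in(p,1),\qquad k=\lceil\mu d\rceil\in\{1,\dots,d\}.
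\]
Relabel the rows by Lemma \ref{lem:order}, and let $H=\{h\ge k:\tau_h\ge1\}$. Since $\varphi\le1$ and $\varphi(0)=0$,
\begin{equation}\label{eq:split}
\Lambda\le\frac{k-1}d+\frac1d\sum_{h\in H}\varphi(L_h)\le\mu+\frac1d\sum_{h\in H}\varphi(L_h).
\end{equation}
If $H$ is empty we are done, because $\mu\le(\sqrt a+\sqrt p)^2$. Otherwise the lemma gives $\tau_g\ge s_h\ge1$ for all $g\le k$ and $h\in H$. For such $g$ and $h$, put
\[
z_{gh}=\frac{V_h(s_h)}{D_g(s_h)},\qquad
\eta_{gh}=\frac{|A_h(s_h)\cap I_g|}{|A_h(s_h)|\vee1}.
\]
Then $|A_h(s_h)\setminus I_g|/D_g(s_h)=(1-\eta_{gh})z_{gh}$. We claim that
\begin{equation}\label{eq:pair}
\psi\big((1-\eta_{gh})z_{gh}\big)\ge(1-\eta_{gh}/\varepsilon)\,\varphi(L_h).
\end{equation}
If $\eta_{gh}\le\varepsilon$, this follows from \eqref{eq:psi} and the bound $L_h\le\ell_\gamma(z_{gh})$. If $\eta_{gh}>\varepsilon$, it holds because $\psi\ge0$.

Since $s_h\le\tau_g$, we can combine \eqref{eq:pair} with \eqref{eq:or2} at $\tau=\tau_g$. For every $g\le k$ this yields
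\[
a\ge\frac1d\sum_{h\in H}(1-\eta_{gh}/\varepsilon)\,\varphi(L_h).
\]
The set $A_h(s_h)$ does not depend on $g$. Hence \eqref{eq:rare} gives
\[
\frac1k\sum_{g\le k}\eta_{gh}\le\frac{bd}k\le\frac b\mu .
\]
Averaging the previous inequality over $g\le k$, we obtain
\[
a\ge\Big(1-\frac p\mu\Big)\frac1d\sum_{h\in H}\varphi(L_h).
\]

\emph{Step 4: Conclusion.} We have $1-p/\mu=\sqrt a/(\sqrt a+\sqrt p)$. By \eqref{eq:split},
\[
\Lambda\le\sqrt p\,(\sqrt p+\sqrt a)+\sqrt a\,(\sqrt a+\sqrt p)=(\sqrt a+\sqrt p)^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:seq}}

\begin{proof}
For (i), take $\varphi(x)=x$, $\gamma=1/2$ and $\varepsilon=1$. The function $\psi$ is concave with $\psi(0)=0$, and $\psi\ge\ell_{1/2}$. So $\psi((1-\eta)z)\ge(1-\eta)\psi(z)\ge(1-\eta)\ell_{1/2}(z)$, which is \eqref{eq:psi}.

For (ii), take $\varphi(x)=\one\{x>\gamma\}$. The right side of \eqref{eq:psi} is at most one, and it is positive only if $z>\gamma$ and $\eta<\varepsilon$. In that case $(1-\eta)z>(1-\varepsilon)\gamma$, so the left side equals one.
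\end{proof}

\subsection{Proof of Theorem \ref{thm:ump}}

\begin{proof}
Write $\beta=\alpha/10$. We may assume that $J=\delta(x)$ is not empty. Let $t=\min_{i\in J}x_i$, so that $J=\{i:x_i\ge t\}$. Throughout, $R(\cdot)$, $Z^*_g(\cdot)$ and $P_i$ are computed from $x$. We show that $t$ is sequentially acceptable. This implies $q^*\le t$, as required.

Consider the configuration in which $\F=J$, $T_\F=x_J$ is constant, and $T_\N=Y_{g,\N}$ for a uniformly chosen $g$. Since $\delta$ is self-contained, it rejects all of $J$ for every $g$. Its threshold is therefore at most $t$.

For $u\ge t$, the number of false hypotheses with statistic at least $u$ is $R(u)$. The number of true ones is $W_g(u)=|\{i\notin J:Y_{gi}\ge u\}|$. So the FDP at $u$ is
\[
\frac{W_g(u)}{(R(u)+W_g(u))\vee1}\ \ge\ \frac{z}{1+z},\qquad\text{where } z=\frac{W_g(u)}{R(u)\vee1}.
\]
Take the supremum over $u\ge t$ and use the validity of $\delta$. This gives
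\[
\frac1d\sum_{g=1}^d\frac{Z_g^*(t)}{1+Z_g^*(t)}\le\beta .
\]
For all $z\ge0$ we have $\min(1,2z)\le3z/(1+z)$. The first condition in \eqref{eq:seq} therefore holds with $a=3\beta=0.3\alpha$.

For the second condition, let $p(t)=d^{-1}|\{g:Y_{gi}\ge t\}|$. This does not depend on $i$, because the marginals of $Q$ are identical. The FDP at $t$ is at least $W_g(t)/m$. Hence
\[
\beta\ge\frac1d\sum_{g=1}^d\frac{W_g(t)}m=\frac{m-|J|}m\,p(t)\ge\frac{p(t)}2 .
\]
For $i\in J$ we conclude that $P_i\le p(t)\le2\beta=0.2\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

The lower bounds use simple competitors. For $t\le u$ and $k\ge1$, let $\delta_{t,u,k}$ reject $\{i:x_i\ge t\}$ if at least $k$ entries of $x$ are at least $u$, and reject nothing otherwise. This procedure is self-contained.

Let $Y$ be the draw from $Q$ that supplies $T_\N$, and let $R_Y(t)=|\{i:Y_i\ge t\}|$. Whatever $T_\F$ is, the FDP of $\delta_{t,u,k}$ is at most
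\begin{equation}\label{eq:trigger}
\min\{1,R_Y(t)/k\}.
\end{equation}
If no entry of $Y$ exceeds $u$, the same bound holds for its largest FDP over all stricter thresholds. Indeed, when it rejects, thresholds in $[t,u]$ give at least $k$ rejections, and thresholds above $u$ give no false ones.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: Weights.} Fix $\theta,\alpha\in(0,1)$ and integers $n,M\ge1$. Put
\[
a_j=\frac jn\quad(0\le j\le n),\qquad
\pi_j=\frac{\theta\alpha\,e^{-a_j}}n\quad(1\le j\le n),\qquad
c=\frac{2\theta\alpha}e .
\]
For $0\le j\le n$ let
\[
\rho_j=\sum_{1\le i\le j}\pi_i+\frac{c+\sum_{i>j}\pi_ia_i}{1+a_j}.
\]
For $a\in[0,1]$ we have $\int_a^1ye^{-y}\,dy=(1+a)e^{-a}-2/e$, and hence
\[
\int_0^ae^{-y}\,dy+\frac{2/e+\int_a^1ye^{-y}\,dy}{1+a}=1 .
\]
By Riemann approximation, $\rho_j/\alpha\to\theta$ as $n\to\infty$, uniformly in $j$ and $\alpha$. Take $n$ so large that every $\rho_j<\alpha$. These inequalities are strict, so an arbitrarily small perturbation makes $c$ and all $\pi_j$ rational. Choose an integer $s\ge1$ such that $cs$ and $s/n$ are integers.

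\medskip
\emph{Step 2: The null distribution.} To generate $Y\sim Q$, first draw a type. Type $j\in\{1,\dots,n\}$ has probability $\pi_j$. Type $0$ has the remaining probability, which is at least $1-\alpha$. Put $t_j=n+1-j$.
\begin{itemize}
\item A vector of type $j\ge1$ has $a_js$ entries equal to $n+2$ and $Ms$ entries equal to $t_j$.
\item A vector of type $0$ has $cs$ entries equal to $t_0$.
\end{itemize}
All other entries are zero, and the positions are uniformly permuted. For $m$ large enough this defines an exchangeable $Q$ that is uniform on a finite list.

\medskip
\emph{Step 3: The competitors.} For $0\le j\le n$ let $\delta_j=\delta_{t_j,\,n+2,\,(1+a_j)s}$. If $Y$ has type $i>j$, then $R_Y(t_j)=a_is$. If $Y$ has type $0$, then $R_Y(t_j)=cs$. For types $1\le i\le j$ we bound \eqref{eq:trigger} by one. The expectation of \eqref{eq:trigger} is therefore at most $\rho_j<\alpha$. So each $\delta_j$ is valid at level $\alpha$.

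\medskip
\emph{Step 4: The error of a competitive procedure.} Let $\F$ consist of $s$ fixed hypotheses, whose statistics equal $n+3$. Let $m\to\infty$ with everything else fixed. With probability tending to one, no nonzero entry of $Y$ has its position in $\F$.

On this event, if $Y$ has type $j$, then $\delta_j$ rejects $\R(t_j)$. This set has fewer than $m/2$ elements for large $m$. Its FDP is $c/(1+c)$ for $j=0$, and at least $M/(1+M)$ for $j\ge1$. A competitive procedure must reject $\R(t_j)$ as well. Its multi-resolution FDR is therefore at least
\[
(1-o(1))\Big\{(1-\alpha)\frac c{1+c}+\frac M{1+M}\sum_{j=1}^n\pi_j\Big\}.
\]
Divide by $\alpha$. By taking $\theta$ close to one, $n$ and $M$ large, $\alpha$ small and finally $m$ large, we bring the ratio arbitrarily close to
\[
\frac2e+\Big(1-\frac1e\Big)=1+\frac1e .\qedhere
\]
\end{proof}

On data of type $j$ in Step 4, we have $Z_g(t_j)\le R_g(t_j)/\{(1+a_j)s\}$ for every row $g$. The mean of $\min\{1,Z_g(t_j)\}$ is thus at most $\rho_j<\alpha$. So the uncorrected method of Remark \ref{rem:plugin} also rejects $\R(t_j)$, which proves the last claim of that remark.

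\subsection{Proof of Proposition \ref{prop:log}}

\begin{proof}
For $j=1,\dots,K$, let $Y$ have type $j$ with probability $\alpha/2$. A vector of type $j$ has $2^j$ entries equal to $t_j=K+1-j$, in uniformly random positions, and zeros elsewhere. With the remaining probability, $Y=0$. Then
\begin{equation}\label{eq:geo}
\E\min\{1,R_Y(t_j)/2^j\}=\frac\alpha2\sum_{i=1}^j2^{i-j}<\alpha .
\end{equation}

(i) By \eqref{eq:trigger} and \eqref{eq:geo}, each procedure $\delta_{t_j,t_j,2^j}$ has ordinary FDR below $\alpha$. Suppose all hypotheses are true. If $Y$ has type $j$, then the $j$th of these procedures makes $2^j\le m/2$ rejections. A competitive procedure then has FDP equal to one. Its FDR is at least $K\alpha/2$.

(ii) By \eqref{eq:trigger} and \eqref{eq:geo}, each procedure $\delta_{t_j,K+1,2^j}$ has multi-resolution FDR below $\alpha$, however $T_\F$ depends on $Y$. Let $\F$ be a fixed set of $2^K$ hypotheses. If $Y$ has type $j$, set $2^j$ of their statistics equal to $K+1$ and the others equal to zero. If $Y=0$, set them all equal to zero.

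Given type $j$, the probability that no nonzero entry of $Y$ has its position in $\F$ is at least $1-4^K/m\ge1/2$. On this event the $j$th procedure makes $2^{j+1}\le m/2$ rejections, of which half are false. A competitive procedure therefore has multi-resolution FDR at least
\[
K\cdot\frac\alpha2\cdot\frac12\cdot\frac12=\frac{K\alpha}8 .\qedhere
\]
\end{proof}

\end{document}
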